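\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{lmodern,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\meas}{meas}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\title[The box principle in place of resonance]{The box principle in place of the resonance method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L03; Secondary 11P21, 11N56}

\begin{document}

\begin{abstract}
We give a short proof of Sourmelidis' lower bound for trigonometric series with non-negative coefficients. No resonator is needed: we sum the series over all differences of the points that fall into one of Dirichlet's boxes. This yields explicit constants and removes a logarithm from the error term. The same argument gives the accompanying measure estimate and, with weights added, a signed inequality of the kind found by Lamzouri.
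\end{abstract}
\maketitle

\section{Introduction and main results}

Let $0\leq\lambda_1<\lambda_2<\dots$ be real numbers, let $f(n)\geq0$ have a finite sum, and put
\begin{equation}\label{eq:F}
F(x):=\sum_{n\geq1}f(n)\e(\lambda_nx),\qquad \e(x):=e^{2\pi ix},\quad x\in\R.
\end{equation}
Take an index $N$ with $\lambda_N>0$ and a set $\cM$ of $M\geq1$ indices such that
\begin{equation}\label{eq:local}
2|\lambda_m-\lambda_N|\leq\lambda_N,\qquad m\in\cM.
\end{equation}
Using Dirichlet's approximation theorem, Soundararajan \cite[Lemma 2.1]{Sound03} proved that, for $\beta\in\R$, $Y\geq2$ and integers $L\geq2$,
\begin{equation}\label{eq:Sound}
\max_{x\in[Y/2,(6L)^{M+1}Y]}\bigl|\Re\bigl(e^{i\beta}F(x)\bigr)\bigr|
\geq\frac18\sum_{m\in\cM}f(m)-\frac{4F(0)}{\pi^2Y\lambda_N}-\frac1{L-1}\sum_{\lambda_n\leq2\lambda_N}f(n).
\end{equation}
From this he deduced $\Omega$-results for the error terms $\Delta(x)$ and $P(x)$ in the divisor and circle problems. There $L$ must tend to infinity, so an interval of polynomial length only allows $M=o(\log Y)$. Sourmelidis \cite[Theorem 1.1]{Sour} reached $M\asymp\log Y$, and so gained a factor $(\log\log\log x)^{1/4}$ in both problems. His main theorem states that, for $T>Y\geq1$ and an absolute constant $C>0$,
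\begin{equation}\label{eq:Sour}
\max_{x\in[Y/2,2T]}\bigl|\Re\bigl(e^{i\beta}F(x)\bigr)\bigr|
\geq C\sum_{m\in\cM}f(m)-\frac{4F(0)}{\pi^2Y\lambda_N}+O\biggl(\frac{2^MY\log T}{T}\sum_{\lambda_n\leq2\lambda_N}f(n)\biggr).
\end{equation}

The symbols $O$, $\ll$ and $\asymp$ carry absolute constants throughout. For a positive function $h$, the notation $g=\Omega_+(h)$ means $\limsup_{x\to\infty}g(x)/h(x)>0$, and $g=\Omega(h)$ means $|g|=\Omega_+(h)$.

All proofs known to us of bounds as strong as \eqref{eq:Sour} use the resonance method of Voronin \cite{Voronin} and Soundararajan \cite{Sound08}. Sourmelidis, following Aistleitner \cite{Aist}, builds his resonator from a thinned-out set of subset sums of the $\lambda_m$. Mahatab \cite{Mahatab} independently obtained a similar inequality, for linearly independent $\lambda_m$, with a product of geometric series. The most economical version is that of Lamzouri \cite{Lamzouri} (see also \cite[Lemma 3.1]{KM}), whose resonator $\prod_{m\in\cM}(1-r\e(\lambda_mx))^{-1}$ requires no independence. In each case one expands the resonator, compares two weighted mean values, bounds one of them from below, and truncates the integrals. We replace all of these steps by one use of the box principle.

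\begin{thm}\label{thm:main}
Let $F$ be as in \eqref{eq:F}, let $\lambda_N>0$, and let $\cM$ be a set of $M\geq1$ indices satisfying \eqref{eq:local}. For all $\beta\in\R$ and $T>Y>0$,
\[
\max_{x\in[Y/2,\,T+Y/2]}\bigl|\Re\bigl(e^{i\beta}F(x)\bigr)\bigr|
\geq\frac1{16}\sum_{m\in\cM}f(m)-\frac{4F(0)}{\pi^2Y\lambda_N}-\frac{2^MY}{T}\sum_{\lambda_n\leq2\lambda_N}f(n).
\]
\end{thm}

This is \eqref{eq:Sour} with $C=1/16$, on a shorter interval and without the factor $\log T$.\footnote{In \eqref{eq:Sour} it is understood that $T$ stays away from $1$, say $T\geq2$. This is necessary. Take $F(x)=\e(kx)\cos^{2k}(\pi x/4)$, $\lambda_N=k$, $Y=1$, and let $\cM$ index all $2k+1$ frequencies. As $T\to1^+$, \eqref{eq:Sour} would give $\cos^{2k}(\pi/8)\geq C-4/(\pi^2k)$, which is false for large $k$.}

The argument is closest to Soundararajan's proof of \eqref{eq:Sound}. We keep his convolution with Fej\'er's kernel, which removes the phase $\beta$, as well as his use of positivity. After the convolution he sums over the multiples of one point $x_0$, which amounts to summing over the differences of an arithmetic progression of length $L$. For the whole progression to have nearly the same phases, each $\lambda_mx_0$ must lie within $O(1/L)$ of an integer, and this costs $(6L)^M$ boxes. Our observation is that any set will do in place of the progression. We may therefore use boxes of a fixed size and take \emph{all} the points of the fullest one. The pattern of passing to a crowded cell and then averaging over its pairs is familiar from the Elias--Bassalygo bound in coding theory \cite{Bassalygo}.

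For $\beta=0$, Sourmelidis \cite[Theorem 1.2]{Sour} also bounds the measure of the set of large values. Boxes give this too, with $\log T$ replaced by constants.

\begin{thm}\label{thm:measure}
Let $F$ be as in \eqref{eq:F}, let $\cM$ be any set of $M\geq1$ indices, and let $T>Y>0$. Then
\[
\max_{x\in[Y,T]}\Re F(x)\geq\frac14\sum_{m\in\cM}f(m)-\frac{2^{M+3}Y}{T}F(0)=:\Sigma,
\]
and if $0<V\leq\Sigma$, then
\[
\meas\{x\in[Y,T]:\Re F(x)\geq V\}\geq\frac{(\Sigma-V)T}{2^{M+2}\max_{x\in[Y,T]}|F(x)|}.
\]
\end{thm}

Lamzouri \cite[Theorem 1.2]{Lamzouri} discovered that for $|\beta|<\pi/2$ one can drop both the absolute value and condition \eqref{eq:local}. In the last section we combine his idea with the box principle to prove the following variant.

\begin{thm}\label{thm:signed}
Let $F$, $\cM$, $Y$ and $T$ be as in Theorem \ref{thm:measure}. Let $|\beta|<\pi/2$, put $\alpha:=1-2|\beta|/\pi$, and let $L>4/\alpha$ be an integer. Then
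\[
\max_{x\in[Y,T]}\Re\bigl(e^{i\beta}F(x)\bigr)\geq\cos\Bigl(|\beta|+\frac{2\pi}L\Bigr)\sum_{m\in\cM}f(m)-2F(0)\Bigl(\frac{2L^MY}{T}\Bigr)^{\alpha}.
\]
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

The only fact we quote is that Fej\'er's kernel $K(u):=(\sin(\pi u)/(\pi u))^2$ satisfies
\begin{equation}\label{eq:Fejer}
\int_\R K(u)\e(\xi u)\dd u=\max(0,1-|\xi|),\qquad\xi\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the maximum in the theorem by $\mu$, and set
\[
a(n):=f(n)\max\Bigl(0,1-\frac{|\lambda_n-\lambda_N|}{\lambda_N}\Bigr),\qquad F_1(x):=\sum_{n\geq1}a(n)\e(\lambda_nx).
\]
We first remove the phase as in \cite{Sound03}. Integrating term by term with \eqref{eq:Fejer}, which annihilates the frequencies $-\lambda_n\leq0$, gives
\[
e^{i\beta}F_1(x)=2\int_\R\Re\bigl(e^{i\beta}F(x+u)\bigr)\e(-\lambda_Nu)\,\lambda_NK(\lambda_Nu)\dd u.
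\]
The weight $\lambda_NK(\lambda_Nu)\leq1/(\pi^2\lambda_Nu^2)$ has mass $1$, of which at most $4/(\pi^2Y\lambda_N)$ lies in $|u|>Y/2$. Since $|F|\leq F(0)$ and $|F_1|$ is even, it follows that
\begin{equation}\label{eq:B}
|F_1(x)|\leq B:=2\mu+\frac{8F(0)}{\pi^2Y\lambda_N},\qquad Y\leq|x|\leq T.
\end{equation}

Let $\cM'$ consist of $\lceil M/2\rceil$ indices $m\in\cM$ with the largest $f(m)$. Cut the unit circle into four equal half-open arcs. Sort the points $x=0,Y,2Y,\dots,\lfloor T/Y\rfloor Y$ into boxes according to the arcs that contain $\e(\lambda_mx)$, $m\in\cM'$. There are more than $T/Y$ points and $4^{\lceil M/2\rceil}\leq2^{M+1}$ boxes, so some box $\cX$ contains $Q>T/(2^{M+1}Y)$ points. A unit vector in a quarter circle has component at least $1/\sqrt2$ along the bisector, and hence
\begin{equation}\label{eq:box}
\Bigl|\sum_{x\in\cX}\e(\lambda_mx)\Bigr|^2\geq\frac{Q^2}2,\qquad m\in\cM'.
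\end{equation}

Now sum $F_1$ over all differences of $\cX$. Distinct $x,y\in\cX$ satisfy $Y\leq|x-y|\leq T$, so \eqref{eq:B} and \eqref{eq:box} give
\begin{equation}\label{eq:key}
QF_1(0)+Q^2B\geq\sum_{x,y\in\cX}F_1(x-y)=\sum_{n\geq1}a(n)\Bigl|\sum_{x\in\cX}\e(\lambda_nx)\Bigr|^2\geq\frac{Q^2}2\sum_{m\in\cM'}a(m).
\end{equation}
By \eqref{eq:local} we have $a(m)\geq f(m)/2$ on $\cM$, so the last sum is at least $\frac14\sum_{m\in\cM}f(m)$. Also $F_1(0)\leq\sum_{\lambda_n\leq2\lambda_N}f(n)$ and $1/(2Q)<2^MY/T$. Dividing \eqref{eq:key} by $2Q^2$ proves the theorem.
\end{proof}

\begin{rem}
We pass to $\cM'$ only to obtain the base $2$ of \eqref{eq:Sour}. With $\cM'=\cM$, the same proof gives $1/8$ in place of $1/16$, and $4^M/2$ in place of $2^M$. Taking $T=4^MLY$ then shows that \eqref{eq:Sound} holds with $(6L)^{M+1}$ reduced to $4^ML+1/2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
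Sort all $x\in[0,T]$ into the same boxes. One of them is a set $E$ of measure $Q\geq T/2^{M+1}$. With integrals in place of sums, \eqref{eq:box} gives
\[
\int_E\int_E\Re F(x-y)\dd x\dd y=\sum_{n\geq1}f(n)\Bigl|\int_E\e(\lambda_nx)\dd x\Bigr|^2\geq\frac{Q^2}4\sum_{m\in\cM}f(m).
\]
Let $\nu:=\max_{x\in[Y,T]}\Re F(x)$, let $-F(0)\leq V\leq\nu$, and put $S:=\{x\in[Y,T]:\Re F(x)\geq V\}$. The even function $\Re F(t)-V$ is at most $2F(0)$ for $|t|<Y$, at most $\nu-V$ for $|t|\in S$, and negative elsewhere in $[-T,T]$. So the double integral is at most
\[
Q^2V+Q\bigl(4YF(0)+2(\nu-V)\meas S\bigr).
\]
Comparing the two bounds, we find that
\[
\Sigma-V\leq\frac{2^{M+2}}{T}(\nu-V)\meas S.
\]
The choice $V=\nu$ gives $\nu\geq\Sigma$. For $0<V\leq\Sigma$ we then have $0\leq\nu-V\leq\max_{x\in[Y,T]}|F(x)|$, and the second assertion follows.
\end{proof}

\section{Applications}

Theorems \ref{thm:main} and \ref{thm:measure} can replace their counterparts in each application in \cite[Section 3]{Sour}, with the same parameters. Those applications concern the divisor and circle problems, the $k$-divisor problem and the mean square of the Riemann zeta-function. For
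\[
\Delta(x):=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x
\]
a stronger, conjecturally sharp result is due to Lamzouri \cite[Theorem 1.1]{Lamzouri}. Following his deduction, we check that it also needs no resonator.

\begin{cor}[Lamzouri]
We have $\Delta(x)=\Omega_+\bigl((x\log x)^{1/4}(\log\log x)^{(3/4)(2^{4/3}-1)}\bigr)$.
\end{cor}

\begin{proof}
We use two known results. The first is Vorono\"i's formula \cite[(12.4.4)]{Titchmarsh}, in the form given in \cite[Section 3]{Lamzouri}: as $X\to\infty$, uniformly for $\sqrt X\leq x\leq X^3$,
\[
\frac{\pi\sqrt2\,\Delta(x^2)}{\sqrt x}=\Re\bigl(e^{-\pi i/4}F(x)\bigr)+o(1),\qquad F(x):=\sum_{n\leq X^{31/10}}\frac{d(n)}{n^{3/4}}\e(2\sqrt n\,x).
\]
The second \cite[Proposition 3.3]{Lamzouri} is that, for large $M$, the sum $S(M)$ of the $M$ largest terms of the sequence $d(n)n^{-3/4}$ satisfies
\[
S(M)\asymp M^{1/4}(\log M)^{(3/4)(2^{4/3}-1)}.
\]

Take $M=\lfloor(\log X)/4\rfloor$ and let $\cM$ index these terms. Each of them is at least $M^{-3/4}$, and $d(n)\leq2\sqrt n$. So their indices are at most $16M^3$, and they all occur in $F$ when $X$ is large. Apply Theorem \ref{thm:signed} with $\beta=-\pi/4$, $\alpha=1/2$, $L=16$, $Y=\sqrt X$ and $T=X^3$. Since $F(0)\ll X^{4/5}$, the error term is $\ll4^MX^{4/5-5/4}=o(1)$. Hence $\Delta(x^2)\gg\sqrt x\,S(M)$ for some $x\in[\sqrt X,X^3]$, and $\log x\asymp M$ in this range.
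\end{proof}

\section{The link to the resonance method}

The double integral in the proof of Theorem \ref{thm:measure} equals $\int_\R\Re F(t)\,w(t)\dd t$, where $w(t):=\meas(E\cap(E+t))$. This weight is non-negative and supported in $[-T,T]$. Writing $\widehat w(\xi):=\int_\R w(t)\e(-\xi t)\dd t$, we have
\[
\widehat w\geq0,\qquad\widehat w(\lambda_m)\geq\tfrac12\widehat w(0)\quad(m\in\cM'),\qquad\max w\leq\frac{2^{M+1}}T\,\widehat w(0).
\]
Properties of this kind are what \cite{Sour,Mahatab} require of the weight $|R|^2\Phi$, where $R$ is the resonator and $\Phi$ is a Gaussian. There the weight contains a squared modulus, and its Fourier transform must be estimated by studying linear combinations of the $\lambda_m$. Here the Fourier transform is itself a squared modulus, so these combinations never appear.

Lamzouri treats a phase $e^{i\beta}$ by replacing $\Phi$ with a Gamma density, whose Fourier transform takes values in a sector. The discrete analogue of that density is the sequence of Taylor coefficients of $(1-z)^{-\alpha}$. We apply it to the \emph{ranks} of the points in a box.

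\begin{proof}[Proof of Theorem \ref{thm:signed}]
Sort the points $0,Y,\dots,\lfloor T/Y\rfloor Y$ as before, now using $L$ equal arcs and all $m\in\cM$. Some box consists of points $x_1<\dots<x_Q$ with $Q>T/(L^MY)$. Write $(1-z)^{-\alpha}=\sum_{d\geq0}c_dz^d$ for $|z|<1$, so that $c_0=1$ and $c_d>0$, and put
\[
A_n:=\sum_{1\leq k\leq j\leq Q}c_{j-k}\Re\bigl(e^{i\beta}\e(\lambda_n(x_j-x_k))\bigr),\qquad W:=\sum_{1\leq k\leq j\leq Q}c_{j-k}.
\]
Since $|\arg(1-z)^{-\alpha}|\leq\alpha\pi/2=\pi/2-|\beta|$, orthogonality shows that for every $n$
\[
A_n=\lim_{r\to1^-}\int_0^1\Re\bigl(e^{i\beta}(1-r\e(\theta))^{-\alpha}\bigr)\Bigl|\sum_{j\leq Q}\e(\lambda_nx_j-j\theta)\Bigr|^2\dd\theta\geq0.
\]
For $m\in\cM$, each $\lambda_m(x_j-x_k)$ is within $1/L$ of an integer, so $A_m\geq W\cos(|\beta|+2\pi/L)$. Let $\nu\geq-F(0)$ be the maximum in the theorem. Separating the terms with $j=k$, we obtain
\[
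W\cos\Bigl(|\beta|+\frac{2\pi}L\Bigr)\sum_{m\in\cM}f(m)\leq\sum_{n\geq1}f(n)A_n\leq QF(0)+(W-Q)\nu\leq W\nu+2QF(0).
\]
Finally, $W=\sum_{d<Q}(Q-d)c_d$ is the coefficient of $z^{Q-1}$ in $(1-z)^{-\alpha-2}$. As $0<\alpha\leq1$,
\[
\frac WQ=\prod_{j=2}^Q\Bigl(1+\frac\alpha j\Bigr)\geq\prod_{j=2}^Q\Bigl(1+\frac1j\Bigr)^\alpha=\Bigl(\frac{Q+1}2\Bigr)^\alpha\geq\Bigl(\frac{T}{2L^MY}\Bigr)^\alpha.
\]
Dividing the previous inequality by $W$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aist}
C.~Aistleitner, Lower bounds for the maximum of the Riemann zeta function along vertical lines, \emph{Math. Ann.} \textbf{365} (2016), 473--496.

\bibitem{Bassalygo}
L.~A. Bassalygo, New upper bounds for error correcting codes, \emph{Probl. Inf. Transm.} \textbf{1} (1965), no.~4, 32--35.

\bibitem{KM}
N.~Karak and K.~Mahatab, Omega bounds for the Piltz divisor problem, arXiv:2609.33820 (2026).

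\bibitem{Lamzouri}
Y.~Lamzouri, Sharp omega results for the divisor and circle problems, arXiv:2605.21476 (2026).

\bibitem{Mahatab}
K.~Mahatab, Omega results for the divisor and circle problems using the resonance method, arXiv:2504.17032 (2025).

\bibitem{Sound03}
K.~Soundararajan, Omega results for the divisor and circle problems, \emph{Int. Math. Res. Not.} \textbf{2003}, no.~36, 1987--1998.

\bibitem{Sound08}
K.~Soundararajan, Extreme values of zeta and $L$-functions, \emph{Math. Ann.} \textbf{342} (2008), 467--486.

\bibitem{Sour}
A.~Sourmelidis, An additive application of the resonance method, \emph{Mathematika} \textbf{72} (2026), no.~3, e70106; arXiv:2411.14221.

\bibitem{Titchmarsh}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.~R. Heath-Brown, Clarendon Press, Oxford, 1986.

\bibitem{Voronin}
S.~M. Voronin, On estimates from below in the theory of the Riemann zeta-function, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{52} (1988), 882--892.

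\end{thebibliography}
\end{document}
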